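\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\di}{div}
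\DeclareMathOperator{\Vol}{Vol}
\let\pa=\partial
\let\na=\nabla
\let\g=\gamma
\let\e=\varepsilon

\begin{document}
\title[The Immersed Boundary Problem in 3-D]{The Immersed Boundary Problem in 3-D:\\ Nonlinear Membranes in a Navier-Stokes Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a closed elastic membrane, with no mass and no bending stiffness, that moves in a Navier-Stokes fluid filling $\R^3$. The membrane may have any topology and any smooth hyperelastic energy. We prove local well-posedness for every initial flow in $L^p$ with $3<p<\infty$ and every $C^1$ initial embedding at which the Legendre-Hadamard condition holds. The membrane becomes smooth at once, and it becomes real analytic if the elastic law and the reference surface are analytic. As the Reynolds number tends to zero, the solution converges at an algebraic rate on every compact part of the lifespan of the Stokes solution. We also prove the energy law, and global existence near strict local minimizers of the elastic energy, which include the Hookean and the inflated neo-Hookean spheres. The proofs work in every dimension $d\ge2$.
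\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the three-dimensional immersed boundary problem with fluid inertia. A closed elastic membrane separates two regions of the same viscous incompressible fluid. The flow carries the membrane, and the stretched membrane drives the flow through a force concentrated on it. Peskin introduced this formulation to simulate blood flow in the heart, and it is the continuum model behind the immersed boundary method \cite{P72,P02}. Well-posedness is known in three dimensions when inertia is neglected, and in two dimensions with inertia for a Hookean string. Our aim is to settle the three-dimensional Navier-Stokes case, for general elastic laws and membranes of critical regularity.

\subsection{Problem formulation}
We work in $\R^d$ with $d\ge2$ and put $n:=d-1$. The case of main interest is $d=3$. Material points are labelled by a smooth, compact, connected $n$-dimensional submanifold $\Sigma\subset\R^N$ without boundary. Its surface measure is $d\theta$, and $\Pi_\theta$ is the orthogonal projection onto $T_\theta\Sigma$. The tangential gradient of a configuration $X:\Sigma\to\R^d$ is the $d\times N$ matrix $\na X=dX\circ\Pi_\theta$. The elastic energy and the stress are
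\[
\CE(X):=\int_\Sigma W(\theta,\na X)\,d\theta,\qquad P_X:=\pa_FW(\theta,\na X).
\]
Here $W$ is smooth on a relatively open subset of $\{(\theta,F):F=F\Pi_\theta\}$, and it is extended by $W(\theta,F):=W(\theta,F\Pi_\theta)$. In dimensionless variables, the velocity $u$, the pressure $\pi$ and the configuration $X$ solve
\begin{equation}\label{eq:system}
\begin{aligned}
&Re\,(\pa_tu+u\cdot\na u)+\na\pi=\Delta u+f_X,\qquad \di u=0,\\
&\langle f_X,\varphi\rangle=-\int_\Sigma P_X:\na(\varphi\circ X)\,d\theta\quad\text{for }\varphi\in C_c^\infty(\R^d;\R^d),\\
&\pa_tX=u(X,t),\qquad (u,X)|_{t=0}=(u_0,X_0).
\end{aligned}
\end{equation}
We write $\nu:=Re^{-1}$. The value $\nu=\infty$ stands for the Stokes case, in which no $u_0$ is prescribed.

\begin{definition}
A $C^1$ embedding $X:\Sigma\to\R^d$ is \emph{admissible} if, at every $\theta$, the pair $(\theta,\na X(\theta))$ lies in the domain of $W$ and the Legendre-Hadamard condition holds:
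\begin{equation}\label{eq:LH}
\pa_F^2W(\theta,\na X(\theta))[\mathbf a\otimes\xi,\mathbf a\otimes\xi]>0\quad\text{for all }\mathbf a\in\R^d\setminus\{0\},\ \xi\in T_\theta\Sigma\setminus\{0\}.
\end{equation}
\end{definition}

\begin{rmk}\label{rmk:examples}
Admissible maps form an open subset of $C^1(\Sigma)$. For the Hookean law $W=\frac12|F|^2$, every $C^1$ embedding is admissible. For $d=3$, a standard model of a capsule is the neo-Hookean law $W=\frac12(|F|^2+J^{-2}-3)$, where $J$ is the area ratio. In that case the left side of \eqref{eq:LH} equals
\[
|\mathbf a|^2|\xi|^2+3J^{-2}(\mathbf a\cdot\xi_0)^2-J^{-2}(\mathbf a\cdot\mathbf n)^2|\xi_0|^2 .
\]
Here $\mathbf n$ is a unit normal to the range of $F$, and $\xi_0$ is the vector in that range with $F^T\xi_0=\xi$. So \eqref{eq:LH} holds exactly when $J$ times the smaller principal stretch exceeds $1$, that is, when both principal tensions are positive. In general, if the form in \eqref{eq:LH} takes a negative value, then the symbol \eqref{eq:symbol} of the linearized Stokes problem has a negative eigenvalue.
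\end{rmk}

\subsection{Related studies}
The Stokes case is known as the Peskin problem. In the plane, its well-posedness was first proved by Lin and Tong \cite{LT} and by Mori, Rodenberg and Spirn \cite{MRS}. Results in critical spaces include \cite{CS,CN}.

In three dimensions, Garc\'ia-Ju\'arez, Kuo, Mori and Strain \cite{GKMS} formulated the Stokes problem for general energies on $\Sigma=\BS^2$. They proved local well-posedness in little H\"older spaces $h^{1,\g}$, and instant smoothing, for convex increasing energies that depend only on $|F|$. Chen, Hu and Nguyen \cite{CHN} obtained well-posedness in critical spaces for nonlinear tension laws. Most recently, Garc\'ia-Ju\'arez, Haziot, Kuo, Mori and Zhou \cite{GHKMZ} showed that small Lipschitz perturbations of a Hookean sphere converge exponentially to a conformally parameterized sphere. All of these works neglect inertia.

The closest work to ours is that of Tong and Wei \cite{TW}, who treated $Re>0$ for a Hookean string in the plane. For $X_0\in C^1$ and $u_0\in L^p$, they proved local well-posedness, a short-time zero-Reynolds-number limit, the energy law, and global existence near circles. They showed that the string becomes $C^{2,\alpha}$, and they observed that their framework does not appear to go beyond $C^{2,1}$.

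For the 3-D Navier-Stokes equations, Cheng, Coutand and Shkoller \cite{CCS} and Cheng and Shkoller \cite{ChS} constructed local solutions with an elastic shell as the free boundary. Those shells have bending energy, and the fluid lies on one side of them. For interfaces driven by surface tension we refer to \cite{PS}. We know of no earlier well-posedness theorem for \eqref{eq:system} with $d=3$ and $Re>0$.

\subsection{Organization of the paper}
Section \ref{sec:prelim} introduces the decomposition of the flow, explains the method, and states the results. Section \ref{sec:est} contains the estimates, and Section \ref{sec:local} the fixed-point argument. Uniqueness, continuation and smoothing are proved in Section \ref{sec:properties}. Section \ref{sec:limit} treats the limit $Re\to0$, and Section \ref{sec:global} the energy law and global solutions. Appendix \ref{sec:app} covers the constant-coefficient problem and some calculus facts.

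\section{Preliminaries and Main Results}\label{sec:prelim}
\subsection{Definitions and notations}
Throughout the paper, $d<p<\infty$ and $\kappa:=\frac d{2p}\in(0,\frac12)$. We let $\g\in(2\kappa,1)$ be a parameter. In the norms below, $0<T\le1$ and $M$ is one of $\Sigma$, $\R^n$, $\R^d$.
\begin{itemize}
\item $[g]_\g$ and $\Lip g$ are the H\"older and Lipschitz seminorms for the Euclidean distance. We put $\|g\|_{C^\g}:=\|g\|_\infty+[g]_\g$ and $\|g\|_{\Lip}:=\|g\|_\infty+\|\na g\|_\infty$. On $C^1$ the latter is the $C^1$ norm.
\item Velocities lie in the space $\sV_T=\sV_T(M)$ of continuous functions on $M\times(0,T]$ with
\[
\|v\|_{\sV_T}:=|v|_T+\sup_{0<t\le T}t^\g[v(t)]_\g<\infty,\qquad |v|_T:=\sup_{0<t\le T}t^{\g/2}\|v(t)\|_\infty .
\]
\item Displacements lie in the space $\sX_T$ of functions $h(t)=h(0)+\int_0^t\pa_th\,d\tau$ with
\[
\|h\|_{\sX_T}:=\sup_{0\le t\le T}\|h(t)\|_{\Lip}+\sup_{0<t\le T}t^\g[\na h(t)]_\g+\|\pa_th\|_{\sV_T}<\infty .
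\]
We write $\sX_T^0$ for the subspace on which $h(0)=0$.
\item Stresses lie in the Banach algebra $\sP_T$, whose norm is $\|P\|_\infty+[P]_{\sP_T}$ with
\[
[P]_{\sP_T}:=\sup_{\theta,\theta';\ 0<\tau\le t\le T}t^\g\frac{|P(\theta,t)-P(\theta',\tau)|}{(|\theta-\theta'|+t-\tau)^\g}.
\]
We also use the smaller quantity $\langle P\rangle_T:=T^{\g/4}\|P\|_\infty+\sup_{0<t\le T}t^\g[P(t)]_\g$.
\item Changes of variables have the form $\Phi=\id+\psi$, with $\psi:\R^d\times[0,T]\to\BC^d$ in the space $\sM_T$ normed by
\[
|\psi(0,0)|+\sup_t\Lip\psi(t)+\sup_{0\le\tau<t\le T}\left(\frac{t^\g\Lip(\psi(t)-\psi(\tau))}{(t-\tau)^\g}+\frac{t^{\g/2}\|\psi(t)-\psi(\tau)\|_\infty}{t-\tau}\right).
\]
\end{itemize}
The strength of inertia is measured by
\[
\omega:=(\nu^{-\kappa}+\nu^{-1})\,T^{\min(\frac\g2-\kappa,\frac{1-\g}2)} .
\]
It tends to zero as $T\to0$ and as $\nu\to\infty$. Note that $\nu^{-b}\le\nu^{-\kappa}+\nu^{-1}$ for $\kappa\le b\le1$.

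\subsection{Basic quantities and decomposition of the flow field}
Let $\BP$ be the Leray projection. The kernels of $e^{s\Delta}$ and $e^{s\Delta}\BP$ are
\[
H(z,s):=(4\pi s)^{-d/2}e^{-z\cdot z/(4s)},\qquad K(z,s):=H(z,s)\,\Id+\int_s^\infty\na^2H(z,\sigma)\,d\sigma .
\]
Both are entire in $z\in\BC^d$. For $M=\Sigma$ or $\R^n$, a Lipschitz map $X:M\to\BC^d$ and a matrix field $P$, set
\begin{equation}\label{eq:w}
w[X,P](z,s)_i:=\int_M\pa_lK_{ij}(z-X,s)\,(P\na X^T)_{jl}\,d\theta=-\int_MP_{j\alpha}\na_\alpha\big[K_{ij}(z-X,s)\big]\,d\theta .
\end{equation}
Thus $w[X,P_X](\cdot,s)=e^{s\Delta}\BP f_X$. We define
\begin{gather*}
u_X:=\int_0^\infty e^{s\Delta}\BP f_X\,ds,\qquad u_X^\nu(t):=\nu\int_0^te^{\nu(t-\tau)\Delta}\BP f_{X(\tau)}\,d\tau,\\
B_\nu[u,u'](t):=-\int_0^te^{\nu(t-\tau)\Delta}\BP\di(u\otimes u')(\tau)\,d\tau .
\end{gather*}
The first of these is the Stokes flow generated by $X$. The Duhamel form of \eqref{eq:system} is
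\begin{equation}\label{eq:mild}
u=u_X^\nu+e^{\nu t\Delta}u_0+B_\nu[u,u],\qquad X(t)=X_0+\int_0^tu(X(\tau),\tau)\,d\tau .
\end{equation}
For $\nu=\infty$, the first equation is replaced by $u(t)=u_{X(t)}$.

The key idea, which we take from \cite{TW}, is to write
\[
u=u_{X(t)}+\big(u_X^\nu-u_{X(t)}\big)+e^{\nu t\Delta}u_0+B_\nu[u,u]
\]
and to treat the last three terms as being of lower order. This works because, at a small length scale $\ell$, the fluid relaxes in time $\ell^2$ while the membrane needs time $\ell$.

Two difficulties remain. The Stokes part is now quasilinear and has no explicit semigroup. Moreover, $u$ is not smooth across the membrane, so one cannot differentiate $B_\nu[u,u]\circ X$ repeatedly with respect to $X$. We therefore pull the whole flow back by a bi-Lipschitz map that follows the membrane. Fix a bi-Lipschitz reference map $X_*:M\to\R^d$. For $\Phi=\id+\psi$ and $X(t)=\Phi(t)\circ X_*$, define
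\begin{align*}
S(\psi)P\,(y,t)&:=\int_0^\infty w[X(t),P(t)](\Phi(y,t),s)\,ds,\\
U(\psi)P\,(y,t)&:=\nu\int_0^tw[X(\tau),P(\tau)](\Phi(y,t),\nu(t-\tau))\,d\tau,\\
I(\psi)v_0\,(y,t)&:=\int_{\R^d}H(\Phi(y,t)-\Phi(y',0),\nu t)\,(v_0\det\na\Phi(0))(y')\,dy',\\
B(\psi)[v,v'](y,t)_i&:=-\int_0^t\!\!\int_{\R^d}\pa_lK_{ij}(\Phi(y,t)-\Phi(y',\tau),\nu(t-\tau))\,(v_jv'_l\det\na\Phi)(y',\tau)\,dy'd\tau,
\end{align*}
and let $R(\psi):=U(\psi)-S(\psi)$ be the memory term. If $\psi$ is real and $\Lip\psi(t)<1$, each $\Phi(t)$ is a bi-Lipschitz homeomorphism of $\R^d$. With $v:=u\circ\Phi$ and $v_0:=u_0\circ\Phi(0)$, a change of variables then shows that \eqref{eq:mild} is equivalent to
\begin{equation}\label{eq:pulled}
v=S(\psi)P_X+R(\psi)P_X+I(\psi)v_0+B(\psi)[v,v],\qquad \pa_tX=v\circ X_*,\qquad X(0)=X_0 .
\end{equation}
For $\nu=\infty$ we set $R=I=B=0$.

No unknown function is composed with $\Phi$ in \eqref{eq:pulled}, and all four operators turn out to be holomorphic in $\psi$. Size estimates for complex $\psi$ then give every difference estimate through Cauchy's inequality. They also give the smoothing of $X$.

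The other tools have precedents. Holomorphic dependence of integral operators on a Lipschitz map is classical in harmonic analysis \cite{CM}, and Serfati used it for the Euler equations \cite{Se}. We obtain smoothing by Angenent's parameter trick \cite{An}, in the spirit of \cite{EPS,KL}. Freezing of coefficients was used for the Stokes problem in \cite{CHN,GKMS}, and the symbol \eqref{eq:symbol} was computed in \cite{GKMS} for the laws considered there. The estimate of the Stokes flow through the heat semigroup follows \cite{TW}.

\subsection{Statement of the main results}
\begin{definition}\label{def:mild}
Let $X_0$ be admissible, and let $u_0\in L^p(\R^d)$ be divergence-free. A solution $(u,X)$ of \eqref{eq:mild} on $[0,T]$, $T<\infty$, is a \emph{mild solution} if:
\begin{enumerate}
\item $X\in C([0,T];C^1(\Sigma))$, every $X(t)$ is admissible, and $\sup_{0<t\le T}t^\beta[\na X(t)]_\beta<\infty$ for some $\beta\in(2\kappa,1)$;
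\item $u\in C([0,T];L^p)$, $u$ is continuous on $\R^d\times(0,T]$, and $\sup_{0<t\le T}t^\kappa\|u(t)\|_\infty<\infty$.
\end{enumerate}
Condition (2) is omitted if $\nu=\infty$. A mild solution on $[0,T_*)$ is one on every compact $[0,T]\subset[0,T_*)$. It is \emph{maximal} if it has no proper extension.
\end{definition}

A mild solution satisfies \eqref{eq:system} in the sense of distributions. In the theorems below, the data are always as in Definition \ref{def:mild}.

\begin{thm}[Maximal mild solution and blow-up criterion]\label{thm:wp}
For every $\nu\in(0,\infty]$ and all such data, there is a unique maximal mild solution, with lifespan $T_*\in(0,\infty]$. If $T<T_*$, then nearby data in $L^p\times C^1$ have lifespan greater than $T$, and the solution depends continuously on the data in $C([0,T];L^p\times C^1)$. If $T_*<\infty$, there is no sequence $t_k\uparrow T_*$ along which $u(t_k)$ is bounded in $L^p$ and $X(t_k)$ converges in $C^1$ to an admissible map. When $\nu=\infty$, the $L^p$ components are omitted from these statements.
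\end{thm}

\begin{thm}[Regularity of the membrane]\label{thm:reg}
The map $X$ is $C^\infty$ on $\Sigma\times(0,T_*)$. For all $T<T_*$ and $k,l\ge0$,
\[
\sup_{0<t\le T}t^{k+l}\|\pa_t^lX(t)\|_{C^{k+1}(\Sigma)}<\infty .
\]
If $\Sigma$ and $W$ are real analytic, then $X$ is real analytic on $\Sigma\times(0,T_*)$.
\end{thm}

\begin{rmk}
The space $C^1$ is critical for the scaling $X\mapsto\lambda^{-1}X(\lambda\,\cdot,\lambda t)$ of the Stokes problem. The construction and the smoothing also apply to Lipschitz data close to an admissible map, so small corners are allowed. For such data we prove uniqueness only in the ball of Proposition \ref{prop:local}.

For $d=2$, the solutions of \cite{TW} are mild solutions in our sense, by the regularity proved there. Theorem \ref{thm:reg} therefore improves their $C^{2,\alpha}$ regularity to analyticity. For $\nu=\infty$, the two theorems cover membranes of any genus and energies that depend on the area ratio.
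\end{rmk}

\begin{thm}[The zero-Reynolds-number limit]\label{thm:limit}
Fix $(u_0,X_0)$, and let $(u^\nu,X^\nu)$ be the maximal solution with parameter $\nu$. Let $T$ be any finite time smaller than the lifespan of $X^\infty$. There are $\nu_*$ and $C$ such that, for $\nu\ge\nu_*$, the lifespan of $(u^\nu,X^\nu)$ exceeds $T$ and
\[
\sup_{0\le t\le T}\|X^\nu(t)-X^\infty(t)\|_{C^1}\le C\,Re^{\,d/(2p)} .
\]
Moreover, $u^\nu\to u^\infty$ uniformly on $\R^d\times[t_0,T]$ for every $t_0>0$.
\end{thm}

Let $\Vol(X)$ denote the volume enclosed by $X(\Sigma)$.

\begin{thm}[Energy law]\label{thm:energy}
Let $\nu<\infty$. Then $\Vol(X(t))$ is constant. If $u_0\in L^2\cap L^p$, then for $t<T_*$,
\[
\frac1{2\nu}\|u(t)\|_{L^2}^2+\CE(X(t))+\int_0^t\|\na u\|_{L^2}^2\,d\tau=\frac1{2\nu}\|u_0\|_{L^2}^2+\CE(X_0).
\]
\end{thm}

A \emph{symmetry} is a map $gX=Q\circ X\circ\phi$ that preserves admissibility and $\CE$, where $Q$ is an isometry of $\R^d$ and $\phi$ is a smooth diffeomorphism of $\Sigma$. Let $\CG$ be a group of symmetries. An admissible $Y$ is a \emph{strict local minimizer modulo $\CG$} if, for some $\e_0>0$,
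\[
\|Z-Y\|_{C^1}\le\e_0,\quad \Vol(Z)=\Vol(Y),\quad \CE(Z)\le\CE(Y)\quad\Longrightarrow\quad Z\in\CG Y .
\]
We call $Z$ an \emph{equilibrium} if $\langle f_Z,\varphi\rangle=0$ for all divergence-free $\varphi\in C_c^\infty$.

\begin{thm}[Global solutions near a minimizer]\label{thm:global}
Let $\nu<\infty$, and let $Y$ be a strict local minimizer modulo $\CG$. For every $\e>0$ there is $\e_*>0$ with the following property. If
\[
\|X_0-Y\|_{C^1}+\|u_0\|_{L^2}+\|u_0\|_{L^p}\le\e_*,
\]
then $T_*=\infty$ and $\inf_{g\in\CG}\|gX(t)-Y\|_{C^1}\le\e$ for all $t\ge0$. Furthermore, $\|u(t)\|_\infty\to0$ as $t\to\infty$. Every sequence $t_k\to\infty$ has a subsequence along which $g_kX(t_k)$ converges in $C^\infty$ to an equilibrium, for suitable $g_k\in\CG$.
\end{thm}

\begin{cor}[Stability of spheres]\label{cor:sphere}
Let $d=3$ and $\Sigma=\BS^2$. Theorem \ref{thm:global} applies, at every Reynolds number $Re>0$, in the following cases.
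\begin{enumerate}
\item $W$ is Hookean, $Y$ is any conformal parameterization of a round sphere, and $\CG$ is generated by the isometries of $\R^3$ and the conformal maps of $\BS^2$. In this case
\[
\inf_{g\in\CG}\|gX(t)-R_\infty\,\id\|_{C^k}\to0\quad\text{for every }k,\qquad\text{where }\tfrac43\pi R_\infty^3=\Vol(X_0).
\]
\item $W$ is neo-Hookean, $Y=R_0\,\id$ with $R_0>1$, and $\CG$ consists of the isometries of $\R^3$.
\end{enumerate}
\end{cor}

\begin{rmk}
The convergence is only modulo $\CG$, and we give no rate. For the Hookean Stokes problem, \cite{GHKMZ} proves exponential convergence to a single sphere. For the planar Hookean string, \cite{TW} has a sharper short-time $C^1$ rate than Theorem \ref{thm:limit}.
\end{rmk}

\section{Estimates for the Basic Quantities}\label{sec:est}
\subsection{Summary of the estimates}
Put $\eta:=\frac1{10}$. In the first four lemmas, $C$ depends only on $d$, $p$, $\g$, $\Sigma$ and the bi-Lipschitz constants of the real surfaces involved. It never depends on $\nu$ or $T$.

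\begin{lem}\label{lem:S}
Let $M=\Sigma$, or let $M=\R^n$ and $P$ be supported in a fixed unit ball. If $\|\psi\|_{\sM_T}<\eta$ and $P\in\sP_T$, then
\[
\|S(\psi)P\|_{\sV_T}\le C\langle P\rangle_T .
\]
For time-independent $P$ we have $\|S(0)P\|_{C^\g}\le C\|P\|_{C^\g}$.
\end{lem}

\begin{lem}\label{lem:inertia}
Let $M=\Sigma$, $\omega\le1$ and $\|\psi\|_{\sM_T}<\eta$. Then
\begin{gather*}
\|R(\psi)P\|_{\sV_T}\le C\omega\|P\|_{\sP_T},\qquad \|I(\psi)v_0\|_{\sV_T}\le C\omega\|v_0\|_{L^p},\\
\|B(\psi)[v,v']\|_{\sV_T}\le C\omega|v|_T|v'|_T .
\end{gather*}
\end{lem}

\begin{lem}\label{lem:holo}
The operators in Lemmas \ref{lem:S} and \ref{lem:inertia} are holomorphic functions of $\psi$ on $\{\|\psi\|_{\sM_T}<\eta\}$. On $\{\|\psi\|_{\sM_T}\le\eta/2\}$, their derivatives of each order obey the same bounds, with $C$ depending on the order. In particular, on that set,
\begin{equation}\label{eq:Sdiff}
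\|(S(\psi)-S(0))P\|_{\sV_T}\le C\|\psi\|_{\sM_T}\langle P\rangle_T .
\end{equation}
\end{lem}

The next lemma concerns the original Eulerian quantities.

\begin{lem}\label{lem:euler}
Let $X(t):\Sigma\to\R^d$ be uniformly bi-Lipschitz for $0<t\le T$. Assume that $X$, $\na X$ and $P_X$ are continuous on $\Sigma\times(0,T]$, and that $\langle P_X\rangle_T<\infty$.
\begin{enumerate}
\item $\|u_X\|_{\sV_T}+\|u_X^\nu\|_{\sV_T}\le C\langle P_X\rangle_T$, and $\sup_tt^\kappa\|u_X^\nu(t)\|_\infty<\infty$.
\item $u_X^\nu\in C([0,T];L^q)$ for $2\le q<\infty$, and $\|u_X^\nu(t)\|_{L^p}\le C\|P_X\|_\infty$.
\item Let $\|u'\|_*$ be any one of $|u'|_T$, $\sup_tt^\kappa\|u'(t)\|_\infty$ and $\sup_t\|u'(t)\|_{L^q}$. Then
\[
\|B_\nu[u,u']\|_*+\|B_\nu[u',u]\|_*\le C\omega|u|_T\|u'\|_* .
\]
\end{enumerate}
\end{lem}

For the last lemma, fix an admissible $Y$. Choose $r_1>0$ so that all maps within distance $r_1$ of $Y$ in $\|\cdot\|_{\Lip}$ are uniformly bi-Lipschitz, and so that their gradients stay in a compact set on which $W$ is smooth and \eqref{eq:LH} holds. Let $X_*$ be a smooth map in this neighbourhood, and define
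\[
A:=\pa_F^2W(\theta,\na X_*),\qquad LZ:=-\big(S(0)(A\na Z)\big)\circ X_* .
\]
From here on, $C$ may depend on $W$ and $Y$ but not on $X_*$, whereas $C_*$ may depend on $X_*$.

\begin{lem}\label{lem:linear}
There is $T_1>0$, depending on $X_*$, such that for $T\le T_1$ the operator $\pa_t+L$ is an isomorphism from $\sX_T^0(\Sigma)$ onto $\sV_T(\Sigma)$. Its inverse has norm at most $C$.
\end{lem}

\subsection{Estimates for $w$ and $S$}
Let $x\in\R^d$ and $z\in\BC^d$ satisfy $|z-x|\le\eta(|x|+\sqrt s)$. Then $\operatorname{Re}(z\cdot z)\ge\frac12|x|^2-s$ and $|z|\le2(|x|+\sqrt s)$. Hence, for $\sigma\ge s$ and $k\ge0$,
\begin{equation}\label{eq:kernel}
|\na^kH(z,\sigma)|\le C_k\sigma^{-\frac{d+k}2}e^{-|x|^2/(16\sigma)},\qquad |\na^kK(z,s)|\le C_k(|x|+\sqrt s)^{-d-k}.
\end{equation}
The second bound follows by integrating the first in $\sigma$.

Now let $\psi$ be independent of time with $\Lip\psi\le\eta$, and put $X=\Phi\circ X_*$. Suppose that
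\begin{equation}\label{eq:z}
|z-\Phi(y)|\le\eta\sqrt s\quad\text{for some }y\in\R^d .
\end{equation}
Then \eqref{eq:kernel} applies at the point $z-X(\theta)$, with $x=y-X_*(\theta)$. Let $X_*(\theta_y)$ be a point of $X_*(M)$ nearest to $y$. Since $|X_*(\theta)-X_*(\theta_y)|\le2|y-X_*(\theta)|$, we get
\begin{equation}\label{eq:Kpoint}
|\na^kK(z-X(\theta),s)|\le C(|\theta-\theta_y|+\sqrt s)^{-d-k}.
\end{equation}
Integration over $\Sigma$, or over a unit ball in $\R^n$, gives
\begin{equation}\label{eq:Kint}
\int|\na^kK(z-X(\theta),s)|\,d\theta\le Cs^{-\frac{1+k}2}\min(1,s^{-\frac12}).
\end{equation}
We claim that for $k=0,1$,
\begin{align}
|\na^kw[X,P](z,s)|&\le C\|P\|_\infty\,s^{-1-\frac k2}\min(1,s^{-\frac12}),\label{eq:w1}\\
|\na^kw[X,P](z,s)|&\le C\|P\|_{C^\g}\,s^{-1-\frac k2+\frac\g2}.\label{eq:w2}
\end{align}
The first bound is immediate from \eqref{eq:Kint}, and it implies the second when $s\ge1$. For $s\le1$, write $P=(P-P(\theta_y))+P(\theta_y)$. By \eqref{eq:Kpoint}, the first part contributes at most
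\[
C[P]_\g\int_M|\theta-\theta_y|^\g(|\theta-\theta_y|+\sqrt s)^{-d-1-k}\,d\theta\le C[P]_\g\,s^{-1-\frac k2+\frac\g2}.
\]
For the constant part, use the second formula in \eqref{eq:w}. On $\R^n$ the integral of a gradient vanishes. On $\Sigma$ we have $\int\na g\,d\theta=-\int g\,\vec H_\Sigma\,d\theta$, where $\vec H_\Sigma$ is the mean curvature vector. By \eqref{eq:Kint}, this part contributes at most $C\|P\|_\infty s^{-(1+k)/2}$. This proves \eqref{eq:w2}.

\begin{proof}[Proof of Lemma \ref{lem:S}]
Fix $t$ and omit it from the notation. The map $y\mapsto w(\Phi(y),s)$ is Lipschitz, with constant controlled by \eqref{eq:w2} for $k=1$. Therefore
\begin{equation}\label{eq:SHolder}
\begin{aligned}
|S(\psi)P(y)-S(\psi)P(y')|&\le C\|P\|_{C^\g}\int_0^\infty\min\big(s^{-1+\frac\g2},\,|y-y'|\,s^{-\frac32+\frac\g2}\big)\,ds\\
&\le C\|P\|_{C^\g}|y-y'|^\g .
\end{aligned}
\end{equation}
Next, use a geometric mean of \eqref{eq:w1} and \eqref{eq:w2} for $s\le1$, and \eqref{eq:w1} for $s\ge1$. For $0<\epsilon\le1$ this gives
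\begin{equation}\label{eq:Ssup}
\int_0^\infty|w(\Phi(y),s)|\,ds\le C_\epsilon\|P\|_\infty^{1-\epsilon}\|P\|_{C^\g}^\epsilon .
\end{equation}
Multiply \eqref{eq:SHolder} by $t^\g$, and multiply \eqref{eq:Ssup} with $\epsilon=\frac14$ by $t^{\g/2}$. Both products are at most $C\langle P\rangle_T$. Continuity in $(y,t)$ follows by dominated convergence, here and in the proofs below.
\end{proof}

\subsection{Estimates for the inertial terms}
\begin{proof}[Proof of Lemma \ref{lem:inertia}]
Write $s=\nu(t-\tau)$. Since $\omega\le1$,
\begin{equation}\label{eq:slow}
\|\psi(t)-\psi(\tau)\|_\infty\le\eta(t-\tau)t^{-\g/2}\le\eta\,\nu^{-\frac12}t^{\frac{1-\g}2}\sqrt s\le\eta\sqrt s .
\end{equation}
By definition,
\[
R(\psi)P\,(y,t)=\int_0^{\nu t}D(\Phi(y,t),s)\,ds-\int_{\nu t}^\infty w[X(t),P(t)](\Phi(y,t),s)\,ds,
\]
where $D:=w[X(\tau),P(\tau)]-w[X(t),P(t)]$ and $\tau=t-s/\nu$.

Join $(\psi(t),P(t))$ to $(\psi(\tau),P(\tau))$ by a line segment. By \eqref{eq:slow}, the point $z=\Phi(y,t)$ satisfies \eqref{eq:z} for every map on the segment. Differentiating the first formula in \eqref{eq:w} along the segment produces three terms. Two of them contain an increment of $P$ or of $\na X$, and so carry the factor $(s/\nu t)^\g$. The third contains one more derivative of $K$ and the increment of $X$, which is at most $\nu^{-1}s\,t^{-\g/2}$. By \eqref{eq:Kint}, for $k=0,1$,
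\[
|\na^kD(\Phi(y,t),s)|\le C\|P\|_{\sP_T}\,s^{-\frac k2}\Big[\Big(\frac s{\nu t}\Big)^\g s^{-1}\min(1,s^{-\frac12})+\nu^{-1}t^{-\frac\g2}s^{-\frac12}\Big].
\]
For the supremum norm we use $\min(1,s^{-1/2})\le s^{-\kappa}$. For the H\"older seminorm we use $\min(1,s^{-1/2})\le1$ and $[g]_\g\le2\|g\|_\infty^{1-\g}(\Lip g)^\g$, which replaces $s^{-k/2}$ by $s^{-\g/2}$. The integrals over $(0,\nu t)$ converge because $\kappa<\g<1$. Treating the tail in the same way with \eqref{eq:w1}, we obtain
\begin{align*}
\|R(\psi)P(t)\|_\infty&\le C\|P\|_{\sP_T}\big[(\nu t)^{-\kappa}+\nu^{-\frac12}t^{\frac{1-\g}2}\big],\\
[R(\psi)P(t)]_\g&\le C\|P\|_{\sP_T}\big[(\nu t)^{-\frac\g2}+\nu^{-\frac{1+\g}2}t^{\frac12-\g}\big].
\end{align*}

By \eqref{eq:slow}, the bounds \eqref{eq:kernel} also apply at $\Phi(y,t)-\Phi(y',\tau)$, with $x=y-y'$. The Jacobians are bounded. H\"older's inequality therefore gives
\[
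\|I(\psi)v_0(t)\|_\infty+(\nu t)^{\frac\g2}[I(\psi)v_0(t)]_\g\le C(\nu t)^{-\kappa}\|v_0\|_{L^p}.
\]
Since $\int_{\R^d}(|x|+\sqrt s)^{-d-k}dx=C_ks^{-k/2}$ for $k\ge1$, we also have
\[
\|B(\psi)[v,v'](t)\|_\infty+(\nu t)^{\frac\g2}[B(\psi)[v,v'](t)]_\g\le C\nu^{-\frac12}t^{\frac12-\g}|v|_T|v'|_T .
\]
After multiplication by the weights $t^{\g/2}$ and $t^\g$, each power of $\nu$ and $t$ in these four estimates is bounded by $\omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:holo}]
Consider a complex line $\psi+\zeta\psi'$ in the ball. At a fixed point $(y,t)$, the integrands in the preceding proofs are holomorphic in $\zeta$ and have integrable majorants that do not depend on $\zeta$. So the value of each operator at $(y,t)$ is holomorphic in $\zeta$. The norm of $\sV_T$ is equivalent to a supremum of moduli of linear combinations of point values. Cauchy's formula and the uniform bounds thus give Cauchy's inequalities for the Taylor coefficients, in operator norm. A bounded map that is holomorphic on complex lines is holomorphic, and the bounds for its derivatives are again Cauchy's inequalities.
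\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:euler}]
We apply \eqref{eq:w1} and \eqref{eq:w2} with $X_*=X(\tau)$ and $\psi=0$. The bound for $u_X$ follows from \eqref{eq:SHolder} and \eqref{eq:Ssup}. In $u_X^\nu(t)$, the part $\tau\ge t/2$ is estimated by the same two computations. Taking $\epsilon=\kappa$ in \eqref{eq:Ssup} shows that this part is $O(t^{-\kappa})$. For $\tau\le t/2$ the integrand has supremum norm at most $C(\nu t)^{-1}\|P_X\|_\infty$ and H\"older seminorm at most $C(\nu t)^{-1}\|P_{X(\tau)}\|_{C^\g}$. Since $\tau^{-\g}$ is integrable, (1) follows.

By \eqref{eq:kernel}, $\|w(\cdot,s)\|_{L^1}\le C\|P_X\|_\infty s^{-1/2}$. We also have $|w|\le C\|P_X\|_\infty s^{-(d+1)/2}$. Interpolating with these bounds and \eqref{eq:w1} gives
\begin{equation}\label{eq:wLq}
\|w(\cdot,s)\|_{L^q}\le C\|P_X\|_\infty\min\big(s^{-1+\frac1{2q}},\,s^{-\frac{d+1}2+\frac d{2q}}\big).
\end{equation}
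This is integrable near $s=0$, and on all of $(0,\infty)$ when $q=p$. That proves (2). Finally, (3) follows from $\|\na K(\cdot,s)\|_{L^1}\le Cs^{-1/2}$ and
\[
\int_0^t(\nu(t-\tau))^{-\frac12}\tau^{-\frac\g2-b}\,d\tau\le C\omega\,t^{-b}\qquad\text{for }b\in\{0,\kappa,\tfrac\g2\}.\qedhere
\]
\end{proof}

\subsection{The linearized Stokes problem}
\begin{proof}[Proof of Lemma \ref{lem:linear}]
The operator $\pa_t+L$ is bounded by Lemma \ref{lem:S} and Lemma \ref{lem:calc}(1). We construct an approximate inverse.

\emph{Step 1: localization.} For small $\rho>0$, choose points $\theta_j\in\Sigma$ and smooth cut-off functions $\chi_j$, $\zeta_j$ as follows. We require $\sum\chi_j^2=1$, that $\zeta_j=1$ on the support of $\chi_j$, and that $\zeta_j$ is supported in $B(\theta_j,2\rho)$. These balls can be taken to have overlap bounded independently of $\rho$. On $\Sigma\cap B(\theta_j,4\rho)$ we use the projection onto $T_{\theta_j}\Sigma\cong\R^n$ as a coordinate $\vartheta$. Let $F_j$ and $A_j$ be the values of $\na X_*$ and $A$ at $\theta_j$. Let $L_j$ be the constant-coefficient operator of Lemma \ref{lem:flat} for $(F_j,A_j)$, and let $G_j$ be the solution operator given there. The norms of the $G_j$ are at most $C$.

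Call an operator \emph{negligible} if its norm is at most $C_\rho T^{\g/4}$, where $C_\rho$ may depend on $\rho$ and $X_*$. A time-independent operator that is bounded from $\|\cdot\|_{\Lip}$ to $\|\cdot\|_{C^\g}$ is negligible from $\sX_T$ to $\sV_T$. Multiplication by a cut-off function has norm at most $C+C_\rho T^{\g/4}$ on $\sV_T$ and on $\sX_T^0$. For the latter space we use $\|Z\|_\infty\le CT^{1/2}\|Z\|_{\sX_T}$.

\emph{Step 2: commutators.} For smooth $\chi$, the commutator $[L,\chi]Z$ has two parts. The first is $-(S(0)(A(Z\otimes\na\chi)))\circ X_*$, whose $C^\g$ norm is bounded by a multiple of $\|Z\|_{\Lip}$ by Lemma \ref{lem:S}. The second is an integral operator applied to the bounded function $(A\na Z)\na X_*^T$, with kernel
\[
k(\theta,\theta')=(\chi(\theta)-\chi(\theta'))\int_0^\infty\na K(X_*(\theta)-X_*(\theta'),s)\,ds .
\]
By \eqref{eq:kernel}, $|k|\le C_\chi|\theta-\theta'|^{1-n}$ and $|\na_\theta k|\le C_\chi|\theta-\theta'|^{-n}$. Such a kernel maps $L^\infty$ into $C^\g$, as one sees by splitting the integral at twice the distance between the two points being compared. Hence $[L,\chi]$ is negligible. By Lemma \ref{lem:flat}, so is $[L_j,\chi]$. Since $\chi_j=\chi_j\zeta_j$, both
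\begin{equation}\label{eq:errors}
L\chi_j-\chi_jL_j\qquad\text{and}\qquad \chi_jL-L_j\chi_j
\end{equation}
differ from $\chi_j(L-L_j)\zeta_j$ by a negligible operator.

\emph{Step 3: freezing the coefficients.} In the coordinate patch, $X_*=X_*(\theta_j)+F_j\vartheta+e_j(\vartheta)$ with $e_j(0)=0$ and $\Lip e_j\le C_*\rho$. Extend $e_j\circ F_j^{-1}$ to $\psi_j:\R^d\to\R^d$ with $\Lip\psi_j\le C_*\rho$. Let $S_j$ be the operator $S$ for $M=\R^n$ and the reference map $F_j$. For $Z'=\zeta_jZ$, we have in the patch
\[
LZ'=-\big(S_j(\psi_j)(\tilde A\,\na_\vartheta Z')\big)\circ F_j,\qquad L_jZ'=-\big(S_j(0)(A_j\na_\vartheta Z')\big)\circ F_j .
\]
Here $\tilde A$ is the coordinate expression of $A\,d\theta$. It is smooth, and $|\tilde A-A_j|\le C_*\rho$. By Lemma \ref{lem:S} and \eqref{eq:Sdiff},
\[
\|\chi_j(L-L_j)\zeta_j\|_{\sX_T^0\to\sV_T}\le C_*\rho+C_\rho T^{\g/4}.
\]

\emph{Step 4: the inverse.} Put $Gf:=\sum_j\chi_jG_j(\chi_jf)$. By bounded overlap, $\|G\|\le C+C_\rho T^{\g/4}$. Moreover,
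\begin{align*}
(\pa_t+L)Gf&=f+\sum_j(L\chi_j-\chi_jL_j)G_j(\chi_jf),\\
G(\pa_t+L)Z&=Z+\sum_j\chi_jG_j(\chi_jL-L_j\chi_j)Z .
\end{align*}
By \eqref{eq:errors}, Step 3 and bounded overlap, both sums define operators of norm at most $C_*\rho+C_\rho T^{\g/4}$. Choose first $\rho$ and then $T_1$ so that this is at most $\frac12$ and $\|G\|\le C$. Neumann series then give a right inverse and a left inverse, each of norm at most $2\|G\|$.
\end{proof}

\section{Construction of the Local Solution}\label{sec:local}
\subsection{Setup of the fixed-point argument}
Let $Y$, $X_*$, $A$ and $L$ be as in Lemma \ref{lem:linear}, and let $E:\sX_T\to\sM_T$ be the extension operator of Lemma \ref{lem:calc}(2). Our unknowns are real, and they are given by
\[
h:=X-X_*,\qquad \Phi:=\id+Eh,\qquad v:=u\circ\Phi .
\]
Then $X=\Phi\circ X_*$. We write $h_0:=X_0-X_*$ and $v_0:=u_0\circ(\id+Eh_0)$. Let $\BB_r$ be the closed ball of radius $r$ about $0$ in $\sX_T(\Sigma)\times\sV_T(\R^d)$, for the sum of the two norms.

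\begin{prop}\label{prop:local}
Let $Y$ be admissible. There is $r_0>0$ such that for each $r\le r_0$ there are $\delta\in(0,r/32]$, $T_0>0$, $c>0$ and a smooth $X_*$ with $\|X_*-Y\|_{C^1}\le\delta$, for which the following holds. Assume that $\nu\in(0,\infty]$, $\di u_0=0$ and
\[
\|X_0-Y\|_{\Lip}\le\delta,\qquad \|u_0\|_{L^p}\le m,\qquad T\le T_0,\qquad (1+m)\,\omega\le c .
\]
\begin{enumerate}
\item The system \eqref{eq:mild} has exactly one solution with $(h,v)\in\BB_r$, and this solution lies in $\BB_{r/4}$.
\item Let $(h',v')$ correspond to other such data. If the two values of $\nu$ agree, then
\[
\|(h,v)-(h',v')\|\le C\big(\|X_0-X_0'\|_{\Lip}+\|v_0-v_0'\|_{L^p}\big).
\]
If $(h',v')$ is the solution for $\nu=\infty$, then $\|(h,v)-(h',v')\|\le C(\|X_0-X_0'\|_{\Lip}+(1+m)\omega)$.
\item If $\nu<\infty$, then $u$ satisfies Definition \ref{def:mild}(2) and $\|u(t)\|_{L^p}\le2m+C$. If also $u_0\in L^2$, then $u\in C([0,T];L^2)$.
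\item If $X_0\in C^1$, then $(u,X)$ is a mild solution.
\end{enumerate}
\end{prop}

Put $P(h):=\pa_FW(\theta,\na X_*+\na h)$ and
\[
\CN(h,v):=S(Eh)P(h)-S(0)(A\na h)+R(Eh)P(h)+I(Eh)v_0+B(Eh)[v,v].
\]
Consider the linear system
\begin{equation}\label{eq:linsys}
\pa_th=v\circ X_*+g',\qquad v=S(0)(A\na h)+g,\qquad h(0)=h_0 .
\end{equation}
Eliminating $v$ gives $(\pa_t+L)h=g\circ X_*+g'$. Subtract from $h$ the lifting $\bar h$ of $h_0$ given by Lemma \ref{lem:calc}(3), and apply Lemma \ref{lem:linear}. After decreasing $T_1$ if necessary, we find that for $T\le T_1$ the system has a unique solution, and
\[
\|(h,v)\|\le C_1\big(\|h_0\|_{\Lip}+\|g\|_{\sV_T}+\|g'\|_{\sV_T}\big).
\]
The constant $C_1\ge1$ does not depend on $X_*$, and we may assume that $\|\bar h\|_{\sX_T}\le C_1\|h_0\|_{\Lip}$. Let $\CT(h,v)$ be the solution of \eqref{eq:linsys} with $g=\CN(h,v)$ and $g'=0$. The solutions of \eqref{eq:pulled} are precisely the fixed points of $\CT$.

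\subsection{Bounds for the mapping $\CT$}
Take $r_0\le r_1/2$ so small that $\|Eh\|_{\sM_T}\le\eta/4$ on $\BB_{r_0}$. Suppose that $r\le r_0$, $\|X_*-Y\|_{C^1}\le r$ and $\omega\le1$. By Lemma \ref{lem:calc}(1) and (4), the map $h\mapsto P(h)\in\sP_T$ is smooth on $\BB_r$, and there
\begin{gather*}
\|P(h)\|_\infty\le C,\qquad [P(h)]_{\sP_T}\le Cr+C_*T^\g,\\
\|DP(h)k-A\na k\|_{\sP_T}\le(Cr+C_*T^\g)\|k\|_{\sX_T}.
\end{gather*}
In particular, $\langle P(h)\rangle_T\le Cr+C_*T^{\g/4}$. The derivative of the first two terms of $\CN$ in the direction $k$ is
\[
\big(DS(Eh)[Ek]\big)P(h)+\big(S(Eh)-S(0)\big)DP(h)k+S(0)\big(DP(h)k-A\na k\big).
\]
By Lemmas \ref{lem:S} and \ref{lem:holo}, each of these terms has norm at most $(Cr+C_*T^{\g/4})\|k\|_{\sX_T}$. The other three terms of $\CN$, and their derivatives, are at most $C(1+m)\omega$ by Lemmas \ref{lem:inertia} and \ref{lem:holo}. Hence on $\BB_r$,
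\begin{equation}\label{eq:Nbounds}
\begin{aligned}
\|D\CN\|&\le C_2r+C_*T^{\g/4}+C(1+m)\omega,\\
\|\CN(0,0)\|_{\sV_T}&\le C_*T^{\g/4}+C(1+m)\omega,
\end{aligned}
\end{equation}
where $C_2$ does not depend on $X_*$.

\subsection{Proof of Proposition \ref{prop:local}}
Decrease $r_0$ so that $C_1C_2r_0\le\frac14$. Given $r$, put $\delta:=r/(32C_1)$ and choose $X_*$. By \eqref{eq:Nbounds} we can then choose $T_0\le T_1$ and $c\le1$ so that $C_1\|D\CN\|\le\frac12$ on $\BB_r$ and $C_1\|\CN(0,0)\|_{\sV_T}\le r/16$. Since $\|h_0\|_{\Lip}\le2\delta$, we have $\|\CT(0,0)\|\le r/8$. So $\CT$ is a $\frac12$-contraction from $\BB_r$ into $\BB_{5r/8}$, and its fixed point lies in $\BB_{r/4}$. This proves (1).

The fixed points of two $\frac12$-contractions differ by at most twice the uniform distance between the contractions. Together with Lemma \ref{lem:inertia}, this proves (2).

For (3), decrease $c$ so that $B_\nu[u,\cdot]$ has norm at most $\frac12$ for each of the norms in Lemma \ref{lem:euler}(3). Then
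\[
u=\sum_{k\ge0}B_\nu[u,\cdot]^k\big(u_X^\nu+e^{\nu t\Delta}u_0\big).
\]
The series converges in every one of those norms in which its first term is finite, and its terms are continuous in time in the corresponding $L^q$. Now (3) follows from Lemma \ref{lem:euler}(1) and (2).

For (4), each $X(t)$ lies within $r$ of $Y$ and is therefore admissible. By Lemma \ref{lem:calc}(1), $X$ is continuous in $C^1$ for $t>0$. To treat $t=0$, consider the set of $(h,v)\in\BB_r$ such that
\[
\|h(t)-h_0\|_{C^1}+t^\g[\na h(t)]_\g\to0\quad\text{as }t\to0 .
\]
This set is closed, and it contains $(\bar h,0)$. For any of its elements, $\langle P(h)\rangle_{T'}$ and $\langle A\na h\rangle_{T'}$ tend to $0$ as $T'\to0$. Hence $\|\CN(h,v)\|_{\sV_{T'}}\to0$. By Lemma \ref{lem:calc}(3), also $\|(\pa_t+L)\bar h\|_{\sV_{T'}}\to0$. Lemma \ref{lem:linear} on $[0,T']$ now shows that the first component of $\CT(h,v)$ differs from $\bar h$ by $o(1)$ in $\sX_{T'}$. So the set is invariant under $\CT$, and it contains the fixed point. \qed

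\section{Properties of the Mild Solutions}\label{sec:properties}
\subsection{Uniqueness and continuation}
By the semigroup property, a mild solution restarted at a positive time is again a mild solution. Likewise, two mild solutions that agree on an overlap of positive length can be glued.

\begin{prop}\label{prop:unique}
Two mild solutions with the same data coincide.
\end{prop}
\begin{proof}
The set of times up to which the solutions agree is closed. By restarting, it is enough to show that they agree for a short time. Choose $\g>2\kappa$ smaller than the exponents $\beta$ of both solutions, and apply Proposition \ref{prop:local} with $Y=X_0$. We show that each solution $(u,X)$ lies in $\BB_r$ when $T$ is small.

For any smooth $Z$, interpolation gives
\[
t^\g[\na(X(t)-Z)]_\g\le C\|X(t)-Z\|_{C^1}^{1-\g/\beta}\big(t^\beta[\na(X(t)-Z)]_\beta\big)^{\g/\beta}.
\]
Let $t\to0$ and then $Z\to X_0$ in $C^1$. This shows that $t^\g[\na X(t)]_\g\to0$, so $\langle P_X\rangle_T\to0$ as $T\to0$. If $\nu<\infty$, also $|u|_T\to0$, because $\g/2>\kappa$. By \eqref{eq:mild}, Lemma \ref{lem:euler}(1) and Lemma \ref{lem:inertia} with $\psi=0$, we get $\|u\|_{\sV_T}\to0$. The same then holds for $\pa_tX=u\circ X$ and for $v=u\circ\Phi$. Thus $\limsup_{T\to0}\|(h,v)\|\le\delta<r$.
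\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Propositions \ref{prop:local} and \ref{prop:unique} give a unique maximal solution. Suppose that $t_k\uparrow T_*<\infty$, that $\|u(t_k)\|_{L^p}\le m$, and that $X(t_k)\to Y$ in $C^1$ with $Y$ admissible. For large $k$, Proposition \ref{prop:local} gives a solution starting at $t_k$ whose existence time does not depend on $k$. It extends $(u,X)$ beyond $T_*$, which is a contradiction.

For continuous dependence, let $(u_{0,k},X_{0,k})\to(u_0,X_0)$ in $L^p\times C^1$. The maps $\id+Eh_{0,k}$ are uniformly bi-Lipschitz and converge uniformly. Since $C_c$ is dense in $L^p$, it follows that $v_{0,k}\to v_0$ in $L^p$. On the interval of Proposition \ref{prop:local}, part (2) gives $X_k\to X$ in $C([0,T];C^1)$. Then $u^\nu_{X_k}\to u_X^\nu$ in $C([0,T];L^p)$ by \eqref{eq:wLq} and dominated convergence. The difference of the quadratic terms is $B_\nu[u_k,u_k-u]+B_\nu[u_k-u,u]$, and it is absorbed by Lemma \ref{lem:euler}(3) when $c$ is small. So $u_k\to u$ in $C([0,T];L^p)$.

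On a compact part of the lifespan, the trajectory is compact in $L^p\times C^1$. It is therefore covered by finitely many of the neighbourhoods in Proposition \ref{prop:local}, and finitely many overlapping steps of a fixed length complete the proof.
\end{proof}

\subsection{Higher-order regularity}
\begin{prop}\label{prop:smooth}
In the setting of Proposition \ref{prop:local}, $X$ is smooth on $\Sigma\times(0,T/2]$, and
\[
t^{k+l}\|\pa_t^lX(t)\|_{C^{k+1}}\le C_{k,l}\qquad\text{for }0<t\le T/2 .
\]
The constants are uniform over the data allowed there. If $\Sigma$ and $W$ are analytic, so is $X$ on this set.
\end{prop}
\begin{proof}
For $b\in\R^N$, let $\phi_b$ be the time-one flow on $\Sigma$ of the vector field $\theta\mapsto\Pi_\theta b$. For $\lambda\in\R^N$ and $\mu\in\R$ with $\epsilon:=|\lambda|+|\mu-1|$ small, and for $t\le T/2$, set
\[
X^{\lambda,\mu}(\theta,t):=X(\phi_{t\lambda}(\theta),\mu t),\qquad h^{\lambda,\mu}:=X^{\lambda,\mu}-X_*,\qquad v^{\lambda,\mu}(t):=u(\mu t)\circ(\id+Eh^{\lambda,\mu}(t)).
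\]

\emph{Step 1: the transformed system.} Let $j_b$ be the Jacobian of $\phi_b$, and put
\[
W^b(\theta,F):=j_b(\theta)\,W\big(\phi_b(\theta),\,F\,(\na\phi_b^{-1})(\phi_b(\theta))\big).
\]
Then $\CE(Z)=\int W^b(\theta,\na(Z\circ\phi_b))\,d\theta$ for every $Z$. Varying $Z$ in the direction $\varphi\circ Z$ shows that $f_Z$ is also the force generated by $Z\circ\phi_b$ under the law $W^b$. Define $P^\lambda(h):=\pa_FW^{t\lambda}(\theta,\na X_*+\na h)$.

A flow preserves its own vector field. Also, $K(z,\mu s)=\mu^{-d/2}K(\mu^{-1/2}z,s)$, and $H$ scales in the same way. Using these facts in \eqref{eq:mild}, we find that $(h^{\lambda,\mu},v^{\lambda,\mu})$ solves
\begin{equation}\label{eq:param}
\begin{aligned}
\pa_th&=\mu\,v\circ X_*+(\na X_*+\na h)\lambda,\qquad h(0)=h_0,\\
v&=\mu^{1-\frac d2}\,U(\psi_\mu)P^\lambda(h)+I(\psi_\mu)v_0+\mu^{\frac12}B(\psi_\mu)[v,v],
\end{aligned}
\end{equation}
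where $\psi_\mu:=\mu^{-1/2}(\id+Eh)-\id$. For $\nu=\infty$ the second line is $v=S(Eh)P^\lambda(h)$. The data $h_0$ and $v_0$ do not depend on the parameters.

\emph{Step 2: dependence on the parameters.} Using \eqref{eq:linsys} with $g'=(\mu-1)v\circ X_*+(\na X_*+\na h)\lambda$, write \eqref{eq:param} as the fixed-point equation of a map $\CT_{\lambda,\mu}$, where $\CT_{0,1}=\CT$. For small $\epsilon$ we have $\|\psi_\mu\|_{\sM_{T/2}}\le\eta/2$. By Lemma \ref{lem:holo} and Lemma \ref{lem:calc}(4), the map $\CT_{\lambda,\mu}(h,v)$ is smooth in $(\lambda,\mu,h,v)$ for $(h,v)\in\BB_r$. Its derivatives of each order are bounded uniformly in the data. If $\Sigma$ and $W$ are analytic, then so are $\phi_b$ and $W^b$, and the map is analytic.

Consequently, for small $\epsilon$, the map $\CT_{\lambda,\mu}$ is a $\frac23$-contraction from $\BB_r$ into $\BB_{3r/4}$. By the implicit function theorem, its fixed point is a smooth (respectively analytic) function of $(\lambda,\mu)$, with derivatives bounded uniformly in the data.

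\emph{Step 3: identification.} By the chain rule, $\|h^{\lambda,\mu}\|_{\sX_{T/2}}\le(1+C\epsilon)\|h\|_{\sX_T}+C_*\epsilon$. The maps $\id+Eh^{\lambda,\mu}$ and $\Phi^{-1}$ have Lipschitz constants at most $1+\eta$ and $(1-\eta)^{-1}$. Hence $\|v^{\lambda,\mu}\|_{\sV_{T/2}}\le2\|v\|_{\sV_T}$. Since $(h,v)\in\BB_{r/4}$, the transformed pair lies in $\BB_r$ for small $\epsilon$. It is therefore the fixed point found in Step 2.

Evaluation at $(\theta,t)$ is a bounded linear functional. So $(\lambda,\mu)\mapsto X(\phi_{t\lambda}(\theta),\mu t)$ is smooth (respectively analytic) near $(0,1)$. For $t>0$ and $\lambda$ restricted to $T_\theta\Sigma$, the map $(\lambda,\mu)\mapsto(\phi_{t\lambda}(\theta),\mu t)$ is a local chart around $(\theta,t)$. This proves the asserted regularity.

Finally, differentiate at $(0,1)$, $k$ times in $\lambda$ along a vector $b$ and $l$ times in $\mu$. We obtain
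\[
\|t^{k+l}(b\cdot\na)^k\pa_t^lX(t)\|_{C^1}\le C_{k,l}|b|^k .
\]
The fields $\Pi_\theta b$ span $T\Sigma$. Polarization and induction on $k$ give the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Near $t=0$, apply Propositions \ref{prop:unique} and \ref{prop:smooth} with $Y=X_0$. Near a time $t_0>0$, take $Y=X(t_0)$ and restart the solution slightly before $t_0$.
\end{proof}

\section{The Zero-Reynolds-number Limit}\label{sec:limit}
\begin{proof}[Proof of Theorem \ref{thm:limit}]
The set $\{X^\infty(t):0\le t\le T\}$ is compact in $C^1$. Cover it by finitely many balls of radii $\delta_i/2$ about admissible maps $Y_i$, where $\delta_i$ is given by Proposition \ref{prop:local} for $Y_i$. Let $\tau$ be the smallest of the corresponding times $T_0$, and put $t_j:=j\tau/2$. Note that $\tau$ does not depend on $\nu$ or on the size of $u_0$.

Suppose that $t_j\le T$, and that for all large $\nu$ the solution exists up to time $t_j$ with
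\[
\|X^\nu(t_j)-X^\infty(t_j)\|_{C^1}\le C_j\nu^{-\kappa},\qquad \|u^\nu(t_j)\|_{L^p}\le m_j .
\]
This holds for $j=0$. For $\nu\ge1$ we have $\omega\le2\nu^{-\kappa}$. So for large $\nu$, Proposition \ref{prop:local} applies to both solutions on $[t_j,t_j+\tau]$, with the same $Y_i$. Its parts (2) and (3) give the two bounds on this whole interval, with new constants $C_{j+1}$ and $m_{j+1}$. After finitely many steps we obtain the claims on the lifespan and on $X^\nu$.

On each interval, $u^\nu=v^\nu\circ(\Phi^\nu)^{-1}$. Here $v^\nu\to v^\infty$ in $\sV_\tau$ and $(\Phi^\nu)^{-1}\to(\Phi^\infty)^{-1}$ uniformly. Since $v^\infty$ is H\"older continuous in space, $u^\nu\to u^\infty$ uniformly away from the left endpoint. The intervals overlap, so the last claim follows.
\end{proof}

\section{The Energy Law and Global Solutions}\label{sec:global}
\subsection{The energy law}
\begin{proof}[Proof of Theorem \ref{thm:energy}]
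For $t>0$ the membrane is smooth in space and time, and $\frac d{dt}\Vol(X)$ is the flux of $u$ through it. The field $u(t)$ is continuous and divergence-free, so mollification shows that this flux vanishes. The volume is also continuous at $t=0$.

Let $u_0\in L^2$. By Proposition \ref{prop:local}(3) and restarting, $u\in C([0,T_*);L^2)$. Fix $[t_1,t_2]\subset(0,T_*)$. On this interval $u$ is bounded, and
\[
\langle f_X,\varphi\rangle=\int_\Sigma\di_\Sigma P_X\cdot\varphi\circ X\,d\theta
\]
with $\di_\Sigma P_X$ bounded. By the trace theorem, $\BP(\nu f_X-\di(u\otimes u))\in L^\infty(t_1,t_2;H^{-1})$. By \eqref{eq:mild}, $u$ solves the heat equation with this forcing and with $L^2$ data. Hence $u\in L^2_tH^1$ and $\pa_tu\in L_t^2H^{-1}$, and we may test the equation with $u$ \cite[Chapter III, Lemma 1.2]{Te}. The convection term vanishes because $u\in L^\infty\cap H^1$. Therefore
\[
\frac1{2\nu}\frac d{dt}\|u\|_{L^2}^2+\|\na u\|_{L^2}^2=\int_\Sigma\di_\Sigma P_X\cdot\pa_tX\,d\theta=-\frac d{dt}\CE(X).
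\]
Integrate in time and let $t_1\to0$.
\end{proof}

\subsection{Proof of the solution being global}
As in \cite{TW}, we iterate the local theory using the energy law and smoothing. A compactness argument takes the place of the Fourier computation used there.

\begin{proof}[Proof of Theorem \ref{thm:global}]
The force $f_X$ is the first variation of $\CE$. So a symmetry maps mild solutions to mild solutions, and it moves $u$ by an isometry, which preserves all the norms of $u$ used below. Put $D(X):=\inf_{g\in\CG}\|gX-Y\|_{C^1}$. Let $\delta_0$ be the value of $\delta$ in Proposition \ref{prop:local} for $r=r_0$. We may assume that $\e<\min(\e_0,\delta_0)$.

\emph{Step 1: an invariant set.} Apply Proposition \ref{prop:local} with $r=\min(r_0,\e)$ and $m=1$. It gives a radius $\delta$ and an existence time, which we call $2T$. If $D(X_0)<\delta$ and $\|u_0\|_{L^p}\le1$, then the solution exists on $[0,2T]$, with $D(X(t))\le\e$ and $\|u(t)\|_{L^p}\le2+C$.

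Let $\mathcal A_\sigma$ be the set of such data that also satisfy
\[
\frac1{2\nu}\|u_0\|_{L^2}^2+\CE(X_0)\le\CE(Y)+\sigma,\qquad |\Vol(X_0)-\Vol(Y)|\le\sigma .
\]
We claim that for some $\sigma>0$, the solution map at time $T$ sends $\mathcal A_\sigma$ into itself. Otherwise there are $\sigma_k\to0$ and solutions $(u_k,X_k)$ that start in $\mathcal A_{\sigma_k}$ and are outside it at time $T$. After applying symmetries, we may assume that $\|X_k(0)-Y\|_{C^1}<\delta$.

By Proposition \ref{prop:smooth}, a subsequence of $X_k(T)$ converges in $C^1$ to some $Z$ with $\|Z-Y\|_{C^1}\le\e$. By Theorem \ref{thm:energy}, $\Vol(Z)=\Vol(Y)$ and $\CE(Z)\le\CE(Y)$. Hence $Z\in\CG Y$. It follows that $D(X_k(T))\to0$ and $\CE(X_k(T))\to\CE(Y)$. The energy law now gives $\|u_k(T)\|_{L^2}\to0$. Since $\|u_k(T)\|_\infty\le T^{-\g/2}r$, also $\|u_k(T)\|_{L^p}\to0$. The two displayed conditions persist by Theorem \ref{thm:energy}. So $(u_k,X_k)(T)\in\mathcal A_{\sigma_k}$ for large $k$, which is a contradiction.

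For small $\e_*$ the initial data lie in $\mathcal A_\sigma$. Iterating, we find that $T_*=\infty$, that $D(X(t))\le\e$ for all $t$, and that $u$ is bounded in $L^p$. The energy $\CE$ is bounded on $\{D\le\e\}$. Hence $u$ is bounded in $L^2$ and $\int_0^\infty\|\na u\|_{L^2}^2\,dt<\infty$.

\emph{Step 2: long-time behaviour.} Apply Proposition \ref{prop:local} with $r=r_0$ and $m=\sup_t\|u(t)\|_{L^p}$, and call the existence time $4T'$. Given $t_k\to\infty$, choose $g_k$ with $\|g_kX(t_k-2T')-Y\|_{C^1}<\delta_0$. On $J_k:=[t_k-T',t_k]$, the maps $g_kX$ are bounded together with all their derivatives, and $u$ is bounded in $C^\g(\R^d)$, uniformly in $k$. Since $\int_{J_k}\|\na u\|_{L^2}^2\,dt\to0$, interpolation with the $L^2$ and $C^\g$ bounds gives
\begin{equation}\label{eq:decay}
\int_{J_k}\|u\|_\infty\,dt\to0 .
\end{equation}
So a subsequence of $g_kX(t_k+\cdot)$ converges smoothly on $\Sigma\times[-T',0]$ to a map $Z$ that does not depend on time. Test the transformed momentum equation with divergence-free fields. By \eqref{eq:decay}, every term containing $u$ tends to zero, so $Z$ is an equilibrium.

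Finally, restart \eqref{eq:mild} at time $t_k-\tau$, where $0<\tau\le T'$. By \eqref{eq:w2} and the uniform bounds,
\[
\|u(t_k)\|_\infty\le\|u(t_k-\tau)\|_\infty+C'\tau^{\g/2},
\]
with $C'$ independent of $k$ and $\tau$. Average over $\tau\in(0,\tau_0)$, use \eqref{eq:decay}, and let $\tau_0\to0$. This shows that $\|u(t_k)\|_\infty\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
Let $Z$ be a $C^1$ embedding with $\Vol(Z)=\frac43\pi R_0^3$, and let $J$ be its area ratio. We have $\frac12|\na Z|^2\ge J$, with equality exactly where $Z$ is conformal. By the isoperimetric inequality, $\int J\,d\theta\ge4\pi R_0^2$, with equality only for a round sphere.

(1) These inequalities give $\CE(Z)\ge4\pi R_0^2$, with equality exactly when $Z$ is a conformal map onto a round sphere. Such maps form one orbit of $\CG$. So $Y$ is a strict local minimizer modulo $\CG$.

It remains to identify the equilibria. Their classification is recorded in \cite{GHKMZ}, where it is credited to C.~Wang, and we recall the argument. For a smooth equilibrium $Z$, the measure $f_Z$ is the gradient of a function that is constant on each side of the surface. Hence $\Delta_{\BS^2}Z\,d\theta$ is a constant multiple of $\mathbf n\,dA$, where $dA$ is the area element of the surface. In particular $\Delta_{\BS^2}Z$ is normal, so the quadratic differential $\pa_zZ\cdot\pa_zZ\,dz^2$ is holomorphic. On $\BS^2$ it must vanish, which means that $Z$ is conformal. The equation then says that the mean curvature is constant. By Hopf's theorem \cite{Ho}, an immersed sphere of constant mean curvature is round. Conservation of volume fixes its radius, so every limit in Theorem \ref{thm:global} lies in $\CG(R_\infty\,\id)$.

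(2) By Remark \ref{rmk:examples}, $Y$ is admissible. The function $\Psi(J):=J+\frac12J^{-2}-\frac32$ is strictly convex, and it is strictly increasing for $J\ge1$. By Jensen's inequality,
\[
\CE(Z)\ge\int_{\BS^2}\Psi(J)\,d\theta\ge4\pi\Psi\Big(\frac1{4\pi}\int_{\BS^2}J\,d\theta\Big)\ge4\pi\Psi(R_0^2)=\CE(Y).
\]
Equality forces $Z$ to be a conformal map onto a round sphere with $J\equiv R_0^2$. Then $Z$ differs from $Y$ by an isometry of $\R^3$.
\end{proof}

\appendix
\section{Parabolic Estimates and Calculus Results}\label{sec:app}
Let $F:\R^n\to\R^d$ be linear and injective. Let $A$ be a constant symmetric tensor on $d\times n$ matrices, and suppose that the matrix $\mathsf a(\xi)$ defined by $\mathbf a\cdot\mathsf a(\xi)\mathbf a=A[\mathbf a\otimes\xi,\mathbf a\otimes\xi]$ is positive definite for $\xi\ne0$. For compactly supported $Z\in C^{1,\g}(\R^n)$, put $L_0Z:=-(S(0)(A\na Z))\circ F$, where $F$ is the reference map.

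\begin{lem}\label{lem:flat}
The operator $L_0$ is a Fourier multiplier of order one. It extends to bounded $C^{1,\g}$ functions, and the following hold.
\begin{enumerate}
\item For $\chi\in C_c^\infty(\R^n)$, we have $\|[L_0,\chi]Z\|_{C^\g}\le C_\chi\|Z\|_{\Lip}$.
\item The operator $G_0f(t):=\int_0^te^{-(t-\tau)L_0}f(\tau)\,d\tau$ is bounded from $\sV_T(\R^n)$ to $\sX_T^0(\R^n)$. The bound is uniform for $T\le1$ and for $(F,A)$ in compact sets.
\item $(\pa_t+L_0)G_0f=f$. Also $G_0(\pa_t+L_0)Z=Z$ for $Z\in\sX_T^0$ with compact support.
\end{enumerate}
\end{lem}
\begin{proof}
Let $J=\sqrt{\det F^TF}$, let $\mathbf n$ be a unit normal to the range of $F$, and put $\xi_0:=F(F^TF)^{-1}\xi$. We have $\hat K(\Xi,s)=e^{-s|\Xi|^2}(\Id-\Xi\otimes\Xi/|\Xi|^2)$. The Fourier transform of $\vartheta\mapsto K(F\vartheta,s)$ is
\[
\frac1{2\pi J}\int_\R\hat K(\xi_0+\sigma\mathbf n,s)\,d\sigma .
\]
By \eqref{eq:w}, $w[F,A\na Z](F\vartheta,s)$ is the convolution of this function with $\di(A\na Z)$. Integrating in $s$ and then in $\sigma$, we find that $L_0$ has the symbol
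\begin{equation}\label{eq:symbol}
\mathsf l(\xi)=\mathsf s(\xi)\,\mathsf a(\xi),\qquad \mathsf s(\xi):=\frac1{4J|\xi_0|}\Big(2\,\Id-\frac{\xi_0\otimes\xi_0}{|\xi_0|^2}-\mathbf n\otimes\mathbf n\Big).
\end{equation}
This symbol is even, smooth away from $0$, and homogeneous of degree one. Hence
\[
L_0Z(\vartheta)=\mathrm{p.v.}\int_{\R^n}\ell(y)\,\delta_yZ(\vartheta)\,dy,\qquad \delta_yZ(\vartheta):=Z(\vartheta)-Z(\vartheta-y),
\]
where $\ell$ is even, smooth away from $0$, and homogeneous of degree $-n-1$. This formula defines the extension. It gives
\[
[L_0,\chi]Z=\Big(\mathrm{p.v.}\int\ell(y)\,\delta_y\chi\,dy\Big)Z-\int\ell(y)\,\delta_y\chi\,\delta_yZ\,dy .
\]
Since $\|\delta_y\chi\,\delta_yZ\|_{C^\g}\le C_\chi\min(|y|,1)^{2-\g}\|Z\|_{\Lip}$, part (1) follows.

The matrix $\mathsf s$ is positive definite, and $\mathsf l$ is conjugate under $\mathsf s^{1/2}$ to the positive definite matrix $\mathsf s^{1/2}\mathsf a\,\mathsf s^{1/2}$. Thus $|e^{-t\mathsf l(\xi)}|\le Ce^{-ct|\xi|}$. Differentiating with Duhamel's formula and decreasing $c$, we get $|\pa_\xi^\alpha e^{-t\mathsf l(\xi)}|\le C_\alpha|\xi|^{-|\alpha|}e^{-ct|\xi|}$.

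Let $\Delta_k$, $k\in\mathbb Z$, be the Littlewood-Paley projections, and let $\mathsf m(D)$ be either $\na$ or $L_0$. The symbol bounds imply
\[
\|\mathsf m(D)\Delta_ke^{-tL_0}g\|_\infty\le C2^{k(1-\g)}e^{-c2^kt}[g]_\g .
\]
They also imply that $e^{-tL_0}$ is convolution with a dilate of a fixed $L^1$ kernel, because $\mathsf l$ vanishes to first order at $0$. Let $Z=G_0f$ with $\|f\|_{\sV_T}\le1$. Then $\|Z(t)\|_\infty\le Ct^{1-\g/2}$, and
\[
\|\mathsf m(D)\Delta_kZ(t)\|_\infty\le C2^{k(1-\g)}\int_0^te^{-c2^k(t-\tau)}\tau^{-\g}\,d\tau\le C2^{k(1-\g)}t^{-\g}\min(t,2^{-k}).
\]
Summing over $k$ gives $\|\mathsf m(D)Z(t)\|_\infty\le C$. Multiplying by $2^{k\g}$ and taking the supremum gives $[\mathsf m(D)Z(t)]_\g\le Ct^{-\g}$. The series converges locally uniformly for $t>0$, so $\mathsf m(D)Z$ is continuous there.

Since $\|L_0e^{-tL_0}g\|_\infty\le Ct^{\g-1}[g]_\g$, Fubini's theorem gives $Z(t)=\int_0^t(f-L_0Z)\,d\tau$. This proves (2) and the first identity in (3). The second identity follows by taking the Fourier transform.
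\end{proof}

\begin{lem}\label{lem:calc}
Let $0<T\le1$.
\begin{enumerate}
\item For $h\in\sX_T$, we have $\|\na h\|_{\sP_T}\le C\|h\|_{\sX_T}$ and $\|h(t)-h(\tau)\|_\infty\le C(t-\tau)t^{-\g/2}\|h\|_{\sX_T}$.
\item There is a linear operator $E$, acting at each fixed time, with $(Eh)\circ X_*=h$ and $\|Eh\|_{\sM_T}\le C\|h\|_{\sX_T}$. Here $C$ depends on $X_*$ only through its bi-Lipschitz constant.
\item Every Lipschitz $h_0$ on $\Sigma$ has a lifting $\bar h\in\sX_T$ with $\bar h(0)=h_0$ and $\|\bar h\|_{\sX_T}\le C\|h_0\|_{\Lip}$. If $h_0\in C^1$, then as $t\to0$,
\[
\|\bar h(t)-h_0\|_{C^1}+t^\g[\na\bar h(t)]_\g+\|\pa_t\bar h\|_{\sV_t}\to0 .
\]
\item Let $\mathcal F$ be smooth with bounded derivatives. Then $[\mathcal F(g)]_{\sP_T}\le(\Lip\mathcal F)[g]_{\sP_T}$, and $g\mapsto\mathcal F(g)$ is smooth on real $\sP_T$, with derivatives bounded on bounded sets. It is analytic near $g$ if $\mathcal F$ is analytic near the closure of the range of $g$.
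\end{enumerate}
\end{lem}
\begin{proof}
(1) The second bound follows by integrating $\pa_th$. For the first, only the time increment with $\tau\ge t/2$ needs proof. Let $g=h(t)-h(\tau)$ with $\|h\|_{\sX_T}\le1$. Then $\|g\|_{C^\g}\le C(t-\tau)t^{-\g}$ and $\|g\|_{C^{1,\g}}\le Ct^{-\g}$. Hence
\[
\|\na g\|_\infty\le C\|g\|_{C^\g}^\g\|g\|_{C^{1,\g}}^{1-\g}\le C\big((t-\tau)/t\big)^\g .
\]

(2) The Whitney extension operator from a closed subset of $\R^d$ is linear, and it is bounded on bounded Lipschitz functions with a norm that does not depend on the set \cite[Chapter VI, Theorem 3]{St}. Its values are convex combinations of the given values, so it does not increase the supremum norm. Apply it to $h(t)\circ X_*^{-1}$ on $X_*(\Sigma)$, and use (1).

(3) Take a finite atlas, a subordinate partition of unity $\chi_i$, and cut-offs $\zeta_i$ equal to $1$ on the support of $\chi_i$. Put $\bar h(t):=\sum_i\zeta_i\,\varrho_t*(\chi_ih_0)$, where $\varrho_t$ is a mollifier at scale $t$ in the $i$-th chart. The space and time derivatives of $\varrho_t*g$ are convolutions of $\na g$ with smooth kernels at scale $t$, and this gives the bound. The limits are clear for smooth $h_0$, and they follow for $h_0\in C^1$ by density.

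(4) The inequality is immediate. Smoothness follows from Taylor's formula with integral remainder in the Banach algebra $\sP_T$. In the analytic case, $\mathcal F$ extends holomorphically to a complex neighbourhood of the closure of the range, and the same argument applies in the complexified algebra.
\end{proof}

In Sections \ref{sec:local} and \ref{sec:properties}, part (4) is applied with $g=(\theta,\na X_*+\na h)$ and $g=(t\lambda,\theta,\na X_*+\na h)$. The functions $\pa_FW$ and $\pa_FW^b$ are first extended off $\Sigma$ by the nearest-point projection, and then cut off outside a neighbourhood of the compact set in which $g$ takes its values.

\begin{thebibliography}{99}
\bibitem{An} S.~B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.
\bibitem{CS} S.~Cameron and R.~M. Strain, \emph{Critical local well-posedness for the fully nonlinear Peskin problem}, Comm. Pure Appl. Math. 77 (2024).
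\bibitem{CHN} K.~Chen, R.~Hu and Q.-H. Nguyen, \emph{Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics}, arXiv:2604.10682.
\bibitem{CN} K.~Chen and Q.-H. Nguyen, \emph{The Peskin problem with $\dot B^1_{\infty,\infty}$ initial data}, SIAM J. Math. Anal. 55 (2023).
\bibitem{CCS} C.~H.~A. Cheng, D.~Coutand and S.~Shkoller, \emph{Navier-Stokes equations interacting with a nonlinear elastic biofluid shell}, SIAM J. Math. Anal. 39 (2007), 742--800.
\bibitem{ChS} C.~H.~A. Cheng and S.~Shkoller, \emph{The interaction of the 3D Navier-Stokes equations with a moving nonlinear Koiter elastic shell}, SIAM J. Math. Anal. 42 (2010), 1094--1155.
\bibitem{CM} R.~R. Coifman and Y.~Meyer, \emph{Nonlinear harmonic analysis, operator theory and P.D.E.}, in Beijing Lectures in Harmonic Analysis, Princeton Univ. Press, 1986.
\bibitem{EPS} J.~Escher, J.~Pr\"uss and G.~Simonett, \emph{Analytic solutions for a Stefan problem with Gibbs-Thomson correction}, J. Reine Angew. Math. 563 (2003), 1--52.
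\bibitem{GHKMZ} E.~Garc\'ia-Ju\'arez, S.~V. Haziot, P.-C. Kuo, Y.~Mori and H.~Zhou, \emph{On the global asymptotic stability for the 3D Peskin problem at critical regularity}, arXiv:2607.11731.
\bibitem{GKMS} E.~Garc\'ia-Ju\'arez, P.-C. Kuo, Y.~Mori and R.~M. Strain, \emph{Well-posedness of the 3D Peskin problem}, arXiv:2301.12153.
\bibitem{Ho} H.~Hopf, \emph{Differential Geometry in the Large}, Lecture Notes in Math. 1000, Springer, 1983.
\bibitem{KL} H.~Koch and T.~Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. 16 (2012), 209--235.
\bibitem{LT} F.-H. Lin and J.~Tong, \emph{Solvability of the Stokes immersed boundary problem in two dimensions}, Comm. Pure Appl. Math. 72 (2019), 159--226.
\bibitem{MRS} Y.~Mori, A.~Rodenberg and D.~Spirn, \emph{Well-posedness and global behavior of the Peskin problem of an immersed elastic filament in Stokes flow}, Comm. Pure Appl. Math. 72 (2019), 887--980.
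\bibitem{P72} C.~S. Peskin, \emph{Flow patterns around heart valves: a numerical method}, J. Comput. Phys. 10 (1972), 252--271.
\bibitem{P02} C.~S. Peskin, \emph{The immersed boundary method}, Acta Numer. 11 (2002), 479--517.
\bibitem{PS} J.~Pr\"uss and G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.
\bibitem{Se} P.~Serfati, \emph{Structures holomorphes \`a faible r\'egularit\'e spatiale en m\'ecanique des fluides}, J. Math. Pures Appl. 74 (1995), 95--104.
\bibitem{St} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.
\bibitem{Te} R.~Temam, \emph{Navier-Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1984.
\bibitem{TW} J.~Tong and D.~Wei, \emph{The immersed boundary problem in 2-D: the Navier-Stokes case}, arXiv:2511.16189.
\end{thebibliography}
\end{document}
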